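\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{discussion}[theorem]{Discussion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
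\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\title{Stable small subalgebras and Stillman bounds for enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16S30, 16E10; Secondary 13D05, 17B35}
\keywords{enveloping algebra, projective dimension, Stillman's conjecture,
coadjoint orbit, regular sequence}

\begin{document}

\begin{abstract}
Over a polynomial ring, the projective dimension of an ideal is bounded in
terms of the number and degrees of its generators. We determine exactly when
this remains true for enveloping algebras over an algebraically closed field of
characteristic $0$. A class of finite-dimensional Lie algebras $\fg$ admits such
bounds if and only if both the dimensions of the coadjoint orbits and the
degrees of the minimal polynomials of the operators $\ad x$ are bounded on the
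class. When this fails, the failure is visible on left ideals with two
generators, of degrees at most $1$ and $2$: for instance, a coadjoint orbit of
dimension $2n$ yields such an ideal $I$ with $\pd U(\fg)/I\geq n-1$. When it
holds, every presentation is defined over a subalgebra of bounded global
dimension over which $U(\fg)$ is free. In degree $2$ we give the resulting bound
in closed form.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

We work over an algebraically closed field $K$ of characteristic $0$. All Lie
algebras are finite-dimensional, and all modules are left modules. We write
$U=U(\fg)$ for the enveloping algebra of a nonzero Lie algebra $\fg$, and the
\emph{degree} of an element of $U$ refers to the standard filtration.

\begin{definition}
A class $\cG$ of Lie algebras \emph{has Stillman bounds} if for all $r$ and $d$
there is an integer $B$ with the following property. For every $\fg\in\cG$, the
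cokernel of every matrix over $U(\fg)$ with at most $r$ entries, all of degree
at most $d$, has projective dimension at most $B$.
\end{definition}

The enveloping algebras of abelian Lie algebras are the polynomial rings. For
these the existence of such bounds was the subject of a question of Stillman
\cite[Problem 3.14]{PS}, answered affirmatively by Ananyan and Hochster
\cite[Theorem C]{AH1}. Other proofs appear in \cite{ESS, DLL}, explicit bounds
in low degree in \cite{AH2}, and a treatment of other gradings in \cite{CGS}.
The closest noncommutative result that we know is McCullough's negative answer
\cite{Mc} to Peeva's version of the question, which concerns regularity over
exterior algebras. We have not seen the question for enveloping algebras in
print. The purpose of this paper is to answer it completely.

Some hypothesis is needed, because a left ideal is closed under commutators.
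A semisimple Lie algebra is generated by two elements, so the augmentation ideal
of its enveloping algebra has two generators of degree $1$. A less obvious
mechanism appears in the Weyl algebra $A_n$. If
$w=\sum_{i<n}x_i\partial_{i+1}$, then $[\partial_i,w]=\partial_{i+1}$ for
$i<n$. Hence $\partial_1$ and $w$ generate the same left ideal as
$\partial_1,\ldots,\partial_n$, and the quotient has projective dimension $n$.
(By Stafford's theorem \cite{St}, every left ideal of $A_n$ has two generators,
but that theorem does not control their degrees.) We shall see that these two
mechanisms account for every failure.

\begin{discussion}\label{invariants}
For $\chi\in\fg^*$, let $B_\chi$ be the alternating form
$(x,y)\mapsto\chi([x,y])$ on $\fg$. Its rank is the dimension of the coadjoint
orbit of $\chi$. We write $2n(\fg)$ for the largest such rank, and call $\chi$
\emph{regular} if it attains this rank. We write $m(\fg)$ for the largest degree
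of the minimal polynomial of an operator $\ad x$ with $x\in\fg$. Thus an abelian
Lie algebra has $n(\fg)=0$ and $m(\fg)=1$.

Let $c\geq0$ and $e\geq1$ be integers. We say that $\fg$ has \emph{type} $(c,e)$
if it has an abelian ideal $\fa$ of codimension at most $c$ such that the image
of $U(\fg)$ in $\End_K(\fa)$, under the adjoint action, has dimension at most
$e$.
\end{discussion}

Our main result is the following.

\begin{theorem}\label{main}
For a class $\cG$ of Lie algebras, the following are equivalent.
\begin{enumerate}[\rm(a)]
\item $\cG$ has Stillman bounds.
\item The projective dimension of $U/(Uu+Uw)$ is bounded as $\fg$ runs through
$\cG$ and $u,w$ run through the elements of $U=U(\fg)$ with $\deg u\leq1$ and
$\deg w\leq2$.
\item The invariants $n(\fg)$ and $m(\fg)$ are bounded on $\cG$.
\item There are $c$ and $e$ such that every $\fg\in\cG$ has type $(c,e)$.
\end{enumerate}
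\end{theorem}

It is clear that (a) implies (b). The implications
(b) $\Rightarrow$ (c) $\Rightarrow$ (d) $\Rightarrow$ (a) are given, in that
order, by the next three theorems.

\begin{theorem}\label{lower}
For every $\fg$ there are $u,w\in U$ with $\deg u\leq1$ and $\deg w\leq2$ such
that
$$\pd_U U/(Uu+Uw)\geq\max\{n(\fg)-1,\ m(\fg)\}.$$
\end{theorem}

See Corollary~\ref{lowerm} and Theorem~\ref{lowern}.

\begin{theorem}\label{structure}
If $n=n(\fg)$ and $m=m(\fg)$, then $\fg$ has type $(2n\,m^{2n},\,m^{2n})$.
\end{theorem}

This is proved in \S\ref{ideals}.

\begin{theorem}\label{upper}
There is a function $B(r,d,c,e)$ with the following property. If $\fg$ has type
$(c,e)$, then any $r$ elements of $U$ of degree at most $d$ lie in a subalgebra
$U'$ such that $U$ is a free right $U'$-module and $U'$ has left global
dimension at most $B(r,d,c,e)$. The cokernel of a matrix whose entries are among
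these elements has projective dimension at most $B(r,d,c,e)$. In degree $2$ we
may take
$$B(r,2,c,e)=c+e\Bigl(r(c+2e+1)+\binom c2\Bigr)(e+1)^{re^2}.$$
\end{theorem}

In \S\ref{derive} we deduce Theorem~\ref{upper} from the following equivariant
form of the small subalgebra theorem \cite[Theorem B]{AH1}, which is proved in
\S\ref{stable}. If $\fa$ is a finite-dimensional $\fg$-module, then $\fg$ acts
on the polynomial ring $\Sym(\fa)$ by derivations that preserve degrees. A
subalgebra is \emph{stable} if these derivations map it into itself.

\begin{theorem}\label{small}
There is a function $b(t,d,e)$ with the following property. Let $\fa$ be a
finite-dimensional $\fg$-module such that the image of $U(\fg)$ in
$\End_K(\fa)$ has dimension at most $e$. Then any $t$ or fewer forms in
$R=\Sym(\fa)$ of positive degree at most $d$ lie in a stable subalgebra generated
by a regular sequence of at most $b(t,d,e)$ forms. For $t_1$ linear forms and
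$t_2$ quadrics, the length of the regular sequence may be taken to be at most
$$(et_1+2e^2t_2)(e+1)^{e^2t_2}.$$
\end{theorem}

The examples of \S\ref{examples} show that neither invariant can be omitted from
(c), that $w$ cannot be restricted to degree $1$ in (b), and that the case $r=2$
of Theorem~\ref{upper} already contains the commutative Stillman conjecture.

\section{Deriving Stillman bounds from stable small subalgebras}\label{derive}

\begin{proof}[Proof of Theorem~\ref{upper}, assuming Theorem~\ref{small}]
Let $\fa$ be an abelian ideal as in the definition of type $(c,e)$, and let
$y_1,\ldots,y_l$, where $l\leq c$, be a basis of a vector space complement to
$\fa$. We regard $R=\Sym(\fa)=U(\fa)$ as a subalgebra of $U$. The action of
$\fg$ on $R$ is then given by commutators in $U$. By the
Poincar\'e--Birkhoff--Witt (PBW) theorem,
$$U=\bigoplus_{\eps\in\N^l}R\,y^\eps,\qquad\text{where }
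y^\eps=y_1^{\eps_1}\cdots y_l^{\eps_l},$$
and an element of degree at most $d$ has the form $\sum_\eps F_\eps y^\eps$ with
$\deg F_\eps+|\eps|\leq d$. For $i<j$, let $v_{ij}\in\fa$ be the element such
that $[y_i,y_j]-v_{ij}$ is in the span of $y_1,\ldots,y_l$.

List the $v_{ij}$, together with the homogeneous components of positive degree
of the coefficients $F_\eps$ of the $r$ given elements. We may assume $d\geq1$.
The list has at most
$$t=rd\binom{c+d}{d}+\binom c2$$
members. By Theorem~\ref{small}, they lie in a stable subalgebra
$R'=K[G_1,\ldots,G_s]$, where $G_1,\ldots,G_s$ is a regular sequence of forms
and $s\leq b(t,d,e)$. Put
$$U'=\bigoplus_{\eps\in\N^l}R'\,y^\eps .$$
This subspace contains the given elements. For $F\in R'$ we have
$$y_iF-Fy_i\in R'\qquad\text{and}\qquad
y_iy_j-y_jy_i\in R'+Ky_1+\cdots+Ky_l .$$
Consequently, in a word in the $y_i$ and elements of $R'$, the factors can be
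reordered at the cost of words with fewer $y_i$. By induction on the number of
$y_i$, every such word lies in $U'$. So $U'$ is a subalgebra.

Filter $U'$ by $|\eps|$, with $R'$ in degree $0$. The same relations show that
the associated graded ring is commutative. It is free over $R'$ on the monomials
in the classes of the $y_i$, and so it is a polynomial ring over $K$ in $s+l$
variables. By \cite[Corollary 7.6.18]{MR}, the left global dimension of $U'$ is
at most $s+l$.

Since $G_1,\ldots,G_s$ is part of a homogeneous system of parameters for $R$,
the ring $R$ is a free $R'$-module. If $R=\bigoplus_\lambda H_\lambda R'$, then
$U=\bigoplus_\lambda H_\lambda U'$, so $U$ is a free right $U'$-module. A matrix
with entries in $U'$ has a cokernel $M'$ over $U'$, and its cokernel over $U$ is
$U\otimes_{U'}M'$. Applying the exact functor $U\otimes_{U'}-$ to a projective
resolution of $M'$ gives $\pd_U(U\otimes_{U'}M')\leq s+l$. We may therefore take
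$B(r,d,c,e)=c+b(t,d,e)$.

When $d=2$, each given element contributes at most one quadric and $c+1$ linear
forms to the list. The stated formula follows from the last sentence of
Theorem~\ref{small} with $t_1=r(c+1)+\binom c2$ and $t_2=r$.
\end{proof}

\section{Existence of stable small subalgebras}\label{stable}

We use two results of Ananyan and Hochster. Part (a) below is
\cite[Theorem A(b)]{AH1}, after taking a maximum over dimension sequences, and
part (b) is proved in \cite[\S4]{AH2}.

\begin{theorem}\label{AH}
Let $R$ be a polynomial ring over $K$, and let $V$ be a graded subspace of
dimension $h$ spanned by forms of positive degree at most $d$.
\begin{enumerate}[\rm(a)]
\item There is an integer $A(h,d)$, independent of $R$ and $V$, with the
following property. If no nonzero form in $V$ lies in an ideal generated by at
most $A(h,d)$ forms of smaller positive degree, then a homogeneous basis of $V$
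is a regular sequence.
\item If $V$ consists of quadrics, and no nonzero element of $V$ is a sum of at
most $h-1$ products of two linear forms, then a basis of $V$ is a regular
sequence.
\end{enumerate}
\end{theorem}

For the rest of this section, $\fa$, $e$ and $R$ are as in Theorem~\ref{small}.

\begin{lemma}\label{cyclic}
The $\fg$-submodule of $R$ generated by a form of degree $j$ has dimension at
most $e^j$.
\end{lemma}

\begin{proof}
Let $E$ be the image of $U(\fg)$ in $\End_K(\fa)$. An element $x\in\fg$ acts on
$\fa^{\otimes j}$ as $\sum 1\otimes\cdots\otimes x\otimes\cdots\otimes1$, which
lies in the algebra $E^{\otimes j}$. Hence every cyclic submodule of
$\fa^{\otimes j}$, or of its quotient $R_j$, has dimension at most $e^j$.
\end{proof}

\subsection*{Arbitrary degree}

We follow the induction by which small subalgebras are obtained from
Theorem~\ref{AH}(a) in \cite{AH1} and \cite[\S2]{AH2}. Since $\fg$ need not act
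semisimply, we cannot expect to keep the space of generators stable. It is
enough to keep the algebra that it generates stable.

\begin{proof}[Proof of the first assertion of Theorem~\ref{small}]
Fix $d$ and $e$. For $\delta\in\N^d$ write $|\delta|=\sum_i\delta_i$. Order
$\N^d$ by comparing the last coordinate in which two sequences differ; this is a
well-ordering. Call $\delta'\in\N^d$ a \emph{reduction} of $\delta$ if
$$|\delta'|\leq|\delta|+2e^dA(|\delta|,d)$$
and, for some $i$, we have $\delta'_i=\delta_i-1$ and $\delta'_j=\delta_j$ for
all $j>i$. A sequence has finitely many reductions, all of which precede it. So
we may define $\beta(\delta)$ recursively as the maximum of $|\delta|$ and the
numbers $\beta(\delta')$, where $\delta'$ runs through the reductions of
$\delta$.

Let $V=V_1\oplus\cdots\oplus V_d$ be a graded subspace of $R$ with
$\dim V_i=\delta_i$, and suppose that $K[V]$ is stable. We claim that $K[V]$
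lies in a stable subalgebra generated by a regular sequence of at most
$\beta(\delta)$ forms. We use induction on $\delta$.

If a homogeneous basis of $V$ is a regular sequence, then $K[V]$ itself will do.
Otherwise, Theorem~\ref{AH}(a) gives a nonzero $F\in V_i$, for some $i$, and an
equation $F=\sum_jP_jQ_j$ with at most $A(|\delta|,d)$ terms, in which the $P_j$
and $Q_j$ are forms of positive degree less than $i$. Let $W$ be the
$\fg$-submodule generated by all the $P_j$ and $Q_j$. It is graded, it lies in
degrees less than $i$, and it has dimension at most $2e^dA(|\delta|,d)$ by
Lemma~\ref{cyclic}.

Choose a graded complement $V''$ to $KF$ in $V$, and put $V'=V''+W$. The
dimension sequence $\delta'$ of $V'$ is a reduction of $\delta$. Since
$F\in K[W]$, the algebra $K[V']$ is generated by the stable subalgebras $K[V]$
and $K[W]$. It is therefore stable and contains $K[V]$. The claim follows from
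the induction hypothesis applied to $V'$.

Now let $V$ be the $\fg$-submodule generated by the given forms. Then $K[V]$ is
stable and $\dim V\leq te^d$. We may take $b(t,d,e)$ to be the maximum of
$\beta(\delta)$ over all $\delta$ with $|\delta|\leq te^d$.
\end{proof}

\subsection*{The quadratic case}

\begin{proof}[Proof of the second assertion of Theorem~\ref{small}]
Suppose that $V=V_1\oplus V_2$ has dimension sequence $(h_1,h_2)$, that $K[V]$
is stable, and that a homogeneous basis of $V$ is not a regular sequence. Then
$h_2\geq1$. In the polynomial ring $R/V_1R$, either some nonzero element of
$V_2$ maps to $0$, or Theorem~\ref{AH}(b) applies to the image of $V_2$ in the
contrapositive. In both cases some nonzero $F\in V_2$ is congruent modulo $V_1R$
to a sum of at most $h_2-1$ products of two linear forms.

Thus $F$ lies in the algebra generated by $V_1$ and at most $h_1+2h_2-2$ further
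linear forms. As in the preceding proof, we discard $F$ and adjoin the
$\fg$-submodule generated by these linear forms. The algebra generated is again
stable and contains $K[V]$. The new dimension sequence $(h_1',h_2')$ satisfies
$h_2'=h_2-1$ and
$$h_1'+2h_2'\leq h_1+e(h_1+2h_2-2)+2h_2-2\leq(e+1)(h_1+2h_2).$$
After at most $h_2$ steps we reach a regular sequence, and its length is at most
$(h_1+2h_2)(e+1)^{h_2}$. We start with the $\fg$-submodule generated by the
given forms, for which $h_1\leq et_1$ and $h_2\leq e^2t_2$ by
Lemma~\ref{cyclic}.
\end{proof}

\section{Coadjoint orbits and abelian ideals}\label{ideals}

The following lemma is due to Duflo and Vergne \cite{DV}. We include the short
proof.

\begin{lemma}\label{DV}
If $\chi$ is regular, then the radical $\fz$ of $B_\chi$ is an abelian
subalgebra of codimension $2n(\fg)$.
\end{lemma}

\begin{proof}
Let $V$ be a complement to $\fz$, so that $B_\chi$ is nondegenerate on $V$.
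Suppose that $x,y\in\fz$ and $[x,y]\neq0$, and choose $\psi\in\fg^*$ with
$\psi([x,y])\neq0$. The Pfaffian of $B_{\chi+t\psi}$ on $V\oplus Kx\oplus Ky$ is
a polynomial in $t$. Its coefficient of $t$ is $\pm\psi([x,y])$ times the
Pfaffian of $B_\chi$ on $V$, which is not zero. So $B_{\chi+t\psi}$ has rank at
least $2n(\fg)+2$ for some $t\in K$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
Let $\fz$ be as in Lemma~\ref{DV}, and let $x_1,\ldots,x_{2n}$ be a basis of a
complement. Consider the $m^{2n}$ operators on $\fg$
$$D^\eps=(\ad x_1)^{\eps_1}\cdots(\ad x_{2n})^{\eps_{2n}},
\qquad 0\leq\eps_i<m .$$
Every power of $\ad x_i$ is a linear combination of the powers with exponent
less than $m$. By the PBW theorem, $U$ is the sum of $U\fz$ and the span of the
ordered monomials in the $x_i$. Moreover, $U\fz$ kills $\fz$ under the adjoint
action, because $\fz$ is abelian. It follows that
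\begin{equation}\label{span}
\text{each element of $U$ acts on $\fz$ as a linear combination of the
$D^\eps$.}
\end{equation}
In particular, the ideal of $\fg$ generated by an element $v\in\fz$ is spanned
by the $D^\eps v$.

Let $\fa$ be the set of $v\in\fg$ such that $D^\eps v\in\fz$ for all $\eps$. It
is the kernel of a linear map from $\fg$ to a direct sum of $m^{2n}$ copies of
$\fg/\fz$, and so has codimension at most $2n\,m^{2n}$. Taking $\eps=0$ shows
that $\fa\subseteq\fz$. By the previous paragraph, $\fa$ consists precisely of
the elements that generate an ideal contained in $\fz$. Thus $\fa$ is the
largest ideal of $\fg$ contained in $\fz$, and it is abelian. By \eqref{span},
the image of $U$ in $\End_K(\fa)$ has dimension at most $m^{2n}$.
\end{proof}

\section{Left ideals with two generators and large projective dimension}
\label{twogen}

In this section $S=\gr U=\Sym(\fg)$, which we view as the ring of polynomial
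functions on $\fg^*$. It carries the Poisson bracket that extends the bracket of
$\fg$. For a left ideal $I$, we write $\gr I$ for the ideal of $S$ spanned by
the symbols of the elements of $I$. Since $I$ is closed under commutators,
$\gr I$ is closed under the Poisson bracket. If $\fh$ is a subalgebra of $\fg$,
then $\gr(U\fh)=\fh S$ by the PBW theorem.

The next lemma is a standard consequence of the spectral sequence of a filtered
complex; see \cite[Chapter 2]{Bj}. We need it for every minimal prime, and not
only for those of least height.

\begin{lemma}\label{height}
If $\gr I$ has a minimal prime $P$ of height $h$, then $\Ext^h_U(U/I,U)\neq0$.
In particular, $\pd_UU/I\geq h$.
\end{lemma}

\begin{proof}
Choose a resolution $L_\bullet$ of $U/I$ by finitely generated filtered free
modules such that $\gr L_\bullet$ is a free resolution of $S/\gr I$. The complex
$\Hom_U(L_\bullet,U)$ has an exhaustive filtration, bounded below in each term,
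whose associated graded complex is $\Hom_S(\gr L_\bullet,S)$. This gives a
spectral sequence of graded $S$-modules, with $S$-linear differentials
$E_k^j\to E_k^{j+1}$, such that
$$E_1^j=\Ext^j_S(S/\gr I,S)\qquad\text{and}\qquad
E_\infty^j=\gr\Ext^j_U(U/I,U).$$
For each $j$, the boundaries form an ascending chain of submodules of the
Noetherian module $E_1^j$. So only finitely many differentials into or out of
$E^j$ are nonzero, and $E_k^j=E_\infty^j$ for large $k$.

Now $(S/\gr I)_P$ is a nonzero module of finite length over the regular local
ring $S_P$ of dimension $h$. Hence $(E_1^j)_P\neq0$ if and only if $j=h$. All
the differentials vanish after localization at $P$, and therefore
$(E_\infty^h)_P\neq0$.
\end{proof}

\begin{corollary}\label{lowerm}
There are $u,w\in\fg$ such that $\pd_UU/(Uu+Uw)\geq m(\fg)$.
\end{corollary}

\begin{proof}
Put $m=m(\fg)$, and choose $u$ such that the minimal polynomial of $\ad u$ has
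degree $m$. There is a $w\in\fg$ for which the elements $(\ad u)^jw$, where
$0\leq j<m$, are linearly independent. The subalgebra $\fh$ generated by $u$ and
$w$ then has dimension at least $m$, and $Uu+Uw=U\fh$. Apply Lemma~\ref{height}
to the prime $\gr(U\fh)=\fh S$.
\end{proof}

\begin{discussion}\label{polar}
To treat $n(\fg)$, we imitate the Weyl algebra example of \S\ref{intro} to first
order at a point $\chi\in\fg^*$. We must also make sure that $\gr I$ vanishes at
$\chi$. For this we use the existence of polarizations at regular points
\cite[1.12.16]{Di}, in the following form. \emph{If $K$ is algebraically closed
of characteristic $0$ and $\chi$ is regular, then $\fg$ has a subalgebra $\fp$
of codimension $n(\fg)$ such that $\chi([\fp,\fp])=0$.} Such a $\fp$ is a
maximal isotropic subspace for $B_\chi$, and so it contains the radical of
$B_\chi$.
\end{discussion}

\begin{theorem}\label{lowern}
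Let $n=n(\fg)\geq2$. There are $u\in\fg$ and $w\in U$ with $\deg w\leq2$ such
that $\pd_UU/(Uu+Uw)\geq n-1$.
\end{theorem}

\begin{proof}
Let $\chi$ be regular, let $\fp$ be as in Discussion~\ref{polar}, and put
$\fq=\fp\cap\ker\chi$. Since $[\fp,\fp]\subseteq\fq$, the subspace $\fq$ is a
subalgebra. We have $\dim\fq\geq\dim\fg-n-1\geq n-1$.

The pairing $B_\chi\colon\fg\times\fp\to K$ has rank
$(\dim\fg-n)-(\dim\fg-2n)=n$. Its restriction to $\ker\chi\times\fq$ therefore
has rank at least $n-2$. Choose $x_1,\ldots,x_{n-2}\in\ker\chi$ and
$\ell_1,\ldots,\ell_{n-2}\in\fq$ such that
$$\chi([x_i,\ell_j])=\delta_{ij}\qquad(1\leq i,j\leq n-2).$$
Then choose $\ell_{n-1}\in\fq$ so that $\ell_1,\ldots,\ell_{n-1}$ are linearly
independent. Define
$$u=\ell_1,\qquad w=\sum_{i=1}^{n-2}x_i\ell_{i+1}\in U,\qquad I=Uu+Uw .$$

Let $\fm\subseteq S$ be the maximal ideal of the point $\chi$. Since
$I\subseteq U\fq$ and $\chi(\fq)=0$, we have
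$$\gr I\subseteq\fq S\subseteq\fm .$$
Let $W=\sum_ix_i\ell_{i+1}$, computed in $S$. This is the image of $w$ in $S_2$,
so $W\in\gr I$. Put $F_1=\ell_1$ and $F_{j+1}=\{W,F_j\}$. All the $F_j$ lie in
$\gr I$. We claim that
\begin{equation}\label{linear}
F_j\equiv\ell_j\pmod{\fm^2}\qquad(1\leq j\leq n-1).
\end{equation}

The $x_i$ and $\ell_i$ vanish at $\chi$, so $W\in\fm^2$. By the Leibniz rule,
$\{W,S\}\subseteq\fm$, and hence $\{W,\fm^2\}\subseteq\fm^2$. Suppose that
\eqref{linear} holds for some $j\leq n-2$. Every $y\in\fg$ is congruent to
$\chi(y)$ modulo $\fm$, and so modulo $\fm^2$ we have
\begin{align*}
F_{j+1}\equiv\{W,\ell_j\}
&=\sum_i\bigl([x_i,\ell_j]\,\ell_{i+1}+x_i\,[\ell_{i+1},\ell_j]\bigr)\\
&\equiv\sum_i\bigl(\chi([x_i,\ell_j])\,\ell_{i+1}
+\chi([\ell_{i+1},\ell_j])\,x_i\bigr)=\ell_{j+1}.
\end{align*}
The last equality uses $\chi([\fq,\fq])=0$. This proves \eqref{linear}.

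The $\ell_j$ are linearly independent in $\fm/\fm^2$. Thus $F_1,\ldots,F_{n-1}$
is part of a regular system of parameters for $S_\fm$. Since
$\gr I\subseteq\fm$, some minimal prime $P$ of $\gr I$ is contained in $\fm$.
This prime contains $F_1,\ldots,F_{n-1}$, and so has height at least $n-1$. The
result follows from Lemma~\ref{height}.
\end{proof}

Since $m(\fg)\geq1$, Corollary~\ref{lowerm} and Theorem~\ref{lowern} together
prove Theorem~\ref{lower}. The proof of Theorem~\ref{main} is now complete.

\section{Examples}\label{examples}

\begin{example}
Let $\fg$ be the Heisenberg algebra of dimension $2n+1$. Then $n(\fg)=n$ and
$m(\fg)=2$, so the Heisenberg algebras do not have Stillman bounds. However, any
$r$ elements of degree at most $1$ lie in $U(\fh)$, where $\fh$ is the
subalgebra spanned by their linear parts and the center of $\fg$. The algebra
$U(\fh)$ has global dimension at most $r+1$, and $U$ is free over it. So
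matrices with $r$ entries of degree at most $1$ have cokernels of projective
dimension at most $r+1$. The element of degree $2$ in Theorem~\ref{main}(b) is
therefore needed.
\end{example}

\begin{example}\label{diag}
Let $t\geq1$, and let $\fa$ be an abelian Lie algebra with basis
$v_1,\ldots,v_N$, $z_1,\ldots,z_t$. Let $\fg_{N,t}=Kx\oplus\fa$, where
$[x,v_i]=0$ and $[x,z_j]=jz_j$. Then $n(\fg_{N,t})=1$ and $m(\fg_{N,t})=t+1$,
and $\fg_{N,t}$ has type $(1,t+1)$. By Theorem~\ref{main}, a class of these
algebras has Stillman bounds exactly when $t$ is bounded on it.
\end{example}

Over the algebras of Example~\ref{diag}, two generators can simulate $t$
commutative ones.

\begin{proposition}
Let $F_1,\ldots,F_t$ be forms of positive degree at most $d$ in
$T=K[v_1,\ldots,v_N]$. Let $U=U(\fg_{N,t})$ and $I=Ux+U\sum_jz_jF_j$. Then
$$\pd_UU/I\geq\pd_TT/(F_1,\ldots,F_t).$$
Hence $B(2,d+1,1,t+1)$ bounds the projective dimension of the quotient of any
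polynomial ring over $K$ by $t$ forms of degree at most $d$.
\end{proposition}

\begin{proof}
Identify $U/Ux$ with $R=T[z_1,\ldots,z_t]$, on which $x$ acts as the derivation
$\sum_jjz_j\,\partial/\partial z_j$. The elements $z_jF_j$ are eigenvectors with
distinct eigenvalues. So the submodule generated by their sum is the ideal
$J=(z_1F_1,\ldots,z_tF_t)R$. Since $U$ is a free left $R$-module, we have
$\pd_UU/I\geq\pd_RR/J$. Inverting $z_1\cdots z_t$ does not increase projective
dimension. It turns $J$ into the extension of $(F_1,\ldots,F_t)$ to a ring that
is faithfully flat over $T$, and the inequality follows.
\end{proof}

\section{Questions}

The proofs of Theorems~\ref{structure}, \ref{upper} and~\ref{small} and of
Corollary~\ref{lowerm} are valid over an algebraically closed field of any
characteristic, as is Theorem~\ref{AH}. So conditions (c) and (d) of
Theorem~\ref{main} imply (a) in every characteristic. Our proof of the converse
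needs characteristic $0$ only for the existence of polarizations.

\begin{question}
In positive characteristic, must $n(\fg)$ be bounded on every class of Lie
algebras that has Stillman bounds?
\end{question}

The bound in Theorem~\ref{structure} is exponential in $n(\fg)$, and it enters
the exponent of the bound in Theorem~\ref{upper}. The lower bound in
Theorem~\ref{lower} is only linear.

\begin{question}
For fixed $r$, $d$ and $m(\fg)$, how does the best bound on projective dimension
grow with $n(\fg)$?
\end{question}

\end{document}
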